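\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\im}{im}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cC}{\mathcal{C}}
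\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tto}{\twoheadrightarrow}

\begin{document}
\title[Simple algebras and absolute flatness]{Simple algebras and absolute flatness in pretannakian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18M05, 18M25, 18M30, 18F10}
\keywords{Tensor category, simple algebra, exact algebra, additive Grothendieck topology, moderate growth}

\begin{abstract}
Simple algebras in finite tensor categories are absolutely flat, as conjectured by Etingof and Ostrik. Coulembier and Sherman asked whether artinian simple algebras are absolutely flat in general. We show that they are not: over every field there is a pretannakian category with a simple commutative algebra of finite length which is not absolutely flat. In characteristic zero we construct such an algebra which is moreover Frobenius and has no point in any symmetric tensor category. We also prove that a pretannakian category over an algebraically closed field of characteristic zero has moderate growth if and only if its simple commutative ind-algebras are absolutely flat, if and only if they are artinian. The proof of this characterisation uses presentations of tensor categories by sheaves on rigid monoidal categories.
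\end{abstract}

\maketitle

\section*{Introduction}

Every module over an artinian simple ring is flat. Etingof and Ostrik conjectured in \cite{EO} that the same holds for simple algebras in finite tensor categories, and this was proved by Coulembier, Stroi\'nski and Zorman in \cite{CSZ}. Algebras over which all modules are flat are called absolutely flat, or exact. For a simple commutative algebra in a pretannakian category, this property says that its modules form a tensor category again. It therefore decides whether simple commutative algebras can play the role of residue fields.

Coulembier and Sherman took up the problem for general tensor categories and ind-algebras in \cite{CS}. They single out two main questions: whether semisimple algebras are products of simple ones, and \emph{whether artinian simple algebras are absolutely flat}. They answer the first in the negative. For the second, they prove that simple commutative ind-algebras are both artinian and absolutely flat in a class of pretannakian categories which, in characteristic zero, contains all those of moderate growth. They also show, non-constructively, that some pretannakian category has a simple commutative ind-algebra which is not absolutely flat. Whether that algebra is artinian is left undecided, and so is the second question.

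We answer this question in the negative, with commutative algebras which lie in the tensor category itself rather than in its ind-completion. Hence the theorem of \cite{CSZ} does not extend to pretannakian categories. Theorem~\ref{ThmCircle} gives a counterexample over every field. There the failure is due to a non-zero module with zero dual, which cannot exist over a Frobenius algebra. One might therefore hope to save the statement by assuming a Frobenius form, or by asking only for a faithful monoidal functor from the free modules to some tensor category. Theorem~\ref{ThmFrob} rules out both. In characteristic zero, we construct a pretannakian category with a simple commutative Frobenius algebra $A$ of length two such that no tensor functor $F$ admits an algebra morphism $F(A)\to\unit$.

In \cite[Questions~3.27 and~3.28]{CS} it is further asked for which pretannakian categories all simple commutative ind-algebras, or all finitely generated ones, are absolutely flat or artinian. Theorem~\ref{ThmMod} answers this over algebraically closed fields of characteristic zero: each of these properties is equivalent to moderate growth. We do not obtain such a classification in positive characteristic.

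We use a result from \cite{Co2}. There, a tensor category is presented by sheaves on a rigid monoidal category, for the topology in which every non-zero morphism $U\to\unit$ is a covering, and it is deduced that faithful monoidal functors on the site extend to exact ones. In such a presentation, an ideal contains the unit as soon as it does so after composition with one non-zero $U\to\unit$. A similar step appears in our proof that an explicit sheaf of algebras is simple, and we use such a presentation to prove that certain universal algebras are non-zero. The universal property then carries the latter algebras into every category which is not of moderate growth. It also turns the absence of points into the absence of faithful functors.

We rely on several other known ideas. The first example lives in the circular Delannoy category of \cite{HS, HSS2}, and the relevance of half-open intervals is familiar from \cite{HSS1}. The second category is obtained by monoidal Ringel duality, due to Flake and Gruber \cite{FG} and based on the triangular categories of \cite{SS}; we prove the case we need directly. Our obstruction to flatness is a variant of the vanishing of traces of nilpotent endomorphisms, used by Deligne in \cite[5.8]{De2}. For failures of flatness in the non-braided setting of Hopf algebras, see \cite{Sk}.

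Section~\ref{SecPrel} collects the background and the obstruction. Sections~\ref{SecCircle} and~\ref{SecFrob} contain the two counterexamples, and Section~\ref{SecMod} the characterisation of moderate growth. These three sections are independent of each other.

\section{Preliminaries}\label{SecPrel}

\subsection{Notation and conventions}

\subsubsection{} We fix a field $k$. Categories and functors are $k$-linear, and {\em monoidal categories and monoidal functors are symmetric}. The dual of a rigid object $X$ is written $X^\vee$.

A {\bf tensor category} is an essentially small abelian rigid monoidal category in which $\End(\unit)$ is a field extension of $k$. Its unit is simple and its tensor product is exact. It is {\bf pretannakian} if $\End(\unit)=k$ and all objects have finite length. A {\bf tensor functor} is an exact monoidal functor between tensor categories. A pretannakian category has {\bf moderate growth} if, for each object $X$, the length of $X^{\otimes n}$ is bounded by an exponential function of $n$.

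\subsection{Tensor categories as sheaf categories}

\subsubsection{} Let $\ba$ be an additive rigid monoidal category with $\End(\unit)=k$. By \cite[Lemma~4.3.1]{Co2}, the sequences
$$U\otimes U\otimes X\xrightarrow{(u\otimes U-U\otimes u)\otimes X}U\otimes X\xrightarrow{u\otimes X}X,$$
for $X\in\ba$ and non-zero $u:U\to\unit$, form an additive pretopology. Let $\cT_{\cU}$ be the associated topology. We say that $\ba$ {\bf presents} a tensor category $\bT$ if it is a full monoidal subcategory of $\bT$ and every object of $\bT$ is a quotient of an object of $\ba$.

\begin{theorem}[{\cite[Corollary~4.4.4]{Co2}}]\label{ThmPres}
Assume that $\ba$ presents $\bT$.
\begin{enumerate}[label=(\roman*)]
\item The functor $M\mapsto\Hom(-,M)|_{\ba}$ is an equivalence $\Ind\bT\simeq\Sh(\ba,\cT_{\cU})$.
\item Every faithful monoidal functor from $\ba$ to a tensor category extends to a tensor functor on $\bT$. In particular, faithful monoidal functors from $\bT$ to tensor categories are exact.
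\end{enumerate}
\end{theorem}

The reference does not assume a braiding. The extension of a symmetric functor is symmetric, since all objects of $\bT$ are quotients of objects of $\ba$.

Epimorphisms of sheaves are locally surjective. We need this in the following form.

\begin{lemma}\label{LemLift}
Assume that $\ba$ presents $\bT$. For an epimorphism $p:M\tto N$ and a morphism $x:\unit\to N$ in $\Ind\bT$, there is a non-zero $u:U\to\unit$ in $\ba$ such that $x\circ u$ factors through~$p$.
\end{lemma}
\begin{proof}
The projection $M\times_N\unit\to\unit$ is an epimorphism, hence non-zero, and $\ba$ generates $\Ind\bT$.
\end{proof}

\subsection{Commutative algebras}

\subsubsection{} Let $\bT$ be pretannakian. By an {\bf ind-algebra} we mean an algebra $(A,m,\eta)$ in $\Ind\bT$; it will always be commutative. We write $\Mod_A$ for the monoidal category of $A$-modules in $\Ind\bT$. The {\bf free modules} $A\otimes X$, with $X\in\bT$, form a full rigid monoidal subcategory $\ba_A$.

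The algebra $A$ is {\bf simple} if it has exactly two ideals, and {\bf finitely generated} if it is a quotient of $\Sym X$ for some $X\in\bT$. Since $\unit$ is compact, every non-zero ind-algebra has a simple quotient. As in \cite{CS}, we call $A$ {\bf artinian} if all free modules have finite length in $\Mod_A$, and {\bf absolutely flat} if $\otimes_A$ is exact in each variable. Every algebra $A\in\bT$ is artinian.

\begin{theorem}[Coulembier--Sherman]\label{ThmCS}
Let $A$ be a commutative ind-algebra in $\bT$.
\begin{enumerate}[label=(\roman*)]
\item $A$ is absolutely flat if and only if all finitely presented $A$-modules are rigid.
\item If $k$ is algebraically closed of characteristic zero, $\bT$ has moderate growth and $A$ is simple, then $A$ is artinian and absolutely flat.
\end{enumerate}
\end{theorem}

These statements are \cite[Proposition~3.22]{CS} and a case of \cite[Theorem~A(1)]{CS}. If $A\in\bT$, then any $A$-module $M\in\bT$ is finitely presented, being the cokernel of a morphism $A\otimes A\otimes M\to A\otimes M$.

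\subsection{An obstruction to exactness}

\begin{lemma}\label{LemObs}
Let $N$ and $N'$ be rigid objects in an abelian monoidal category whose tensor product is exact in each variable.
\begin{enumerate}[label=(\roman*)]
\item Let $\beta:N'\otimes N\to\unit$ be a morphism, with adjoints $l:N'\to N^\vee$ and $r:N\to N'^\vee$. If $j:U\to N'\otimes N$ satisfies $(l\otimes r)\circ j=0$, then $\beta\circ j=0$.
\item If $f\in\End(N)$ satisfies $f^2=0$, then $\tr f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pairing $\beta$ vanishes on $\ker l\otimes N$ and on $N'\otimes\ker r$. It therefore factors through the epimorphism $p:N'\otimes N\tto\im l\otimes\im r$. By exactness, $\im l\otimes\im r\to N^\vee\otimes N'^\vee$ is a monomorphism. So $(l\otimes r)\circ j=0$ implies $p\circ j=0$, which proves (i).

For (ii), take $N'=N^\vee$ and $\beta=\ev\circ(\id\otimes f)$, and let $j$ be the coevaluation. Then $(l\otimes r)\circ j$ is adjoint to $f^2$, while $\beta\circ j=\tr f$.
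\end{proof}

\section{Left continuous functions on the circle}\label{SecCircle}

In this section $k$ is arbitrary.

\subsection{The site}

We recall the facts we need from \cite{HS, HSS2}.

\subsubsection{} Let $G$ be the group of orientation preserving homeomorphisms of the circle $\mS$. By a $G$-set we mean one with finitely many orbits in which every stabiliser contains the pointwise stabiliser of a finite subset of $\mS$. The compactly supported Euler characteristic defines a $k$-valued measure for $G$ in the sense of \cite{HS}. Points have measure $1$ and open arcs have measure $-1$.

This measure yields an additive rigid monoidal category $\ba$, with an object $\cC(Y)$ for each $G$-set $Y$ and with $\cC(Y)\otimes\cC(Z)=\cC(Y\times Z)$. The morphisms $\cC(Y)\to\cC(Z)$ are the $G$-invariant functions $Y\times Z\to k$, and they are composed by integrating over the middle variable. The category $\ba$ presents a pretannakian category $\bT$ over $k$, the {\bf circular Delannoy category}; see \cite[Theorem~13.2 and \S 17]{HS} and \cite{HSS2}. By Theorem~\ref{ThmPres}, we can regard $M\in\bT$ as a sheaf. We write $M(Y)=\Hom(\cC(Y),M)$.

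\subsubsection{}\label{Sections} The sections of $E:=\cC(\mS)$ over $Y$ are the invariant functions $f:Y\times\mS\to k$. Each $f(y,-)$ is a step function, meaning that it is constant on the components of the complement of a finite set. A $G$-map $Z\to Y$ defines, through the indicator function of its graph, a morphism $\cC(Z)\to\cC(Y)$. This morphism acts on sections of $E$ by pulling back functions.

The object $E$ is a commutative algebra. Its unit is the constant function $1$, and the product of $f\in E(Y)$ and $g\in E(Z)$ is the section $(y,z,s)\mapsto f(y,s)g(z,s)$ over $Y\times Z$.

\subsection{The algebra}

\subsubsection{} Let $P$ be the transitive $G$-set of pairs $(a,b)$ of distinct points of $\mS$. We write $(a,b]$ for the positively oriented half-open arc from $a$ to $b$, and $1_{(a,b]}$ for its indicator function. The function $1_{(a,b]}(s)$ defines morphisms
$$\iota:\cC(P)\to E\qquad\mbox{and}\qquad\kappa:E\to\cC(P).$$
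We set $A:=\ker\kappa\in\bT$.

\begin{theorem}\label{ThmCircle}
The object $A\in\bT$ is a subalgebra of $E$. It is simple and artinian, but not absolutely flat.
\end{theorem}

First we describe $A$ as a sheaf. Call a step function $h$ {\bf left continuous} if $h(s)$ equals the left limit $h(s^-)$ for every $s\in\mS$.

\begin{lemma}\label{LemLeft}
A section $f\in E(Y)$ lies in $A(Y)$ if and only if $f(y,-)$ is left continuous for every $y\in Y$.
\end{lemma}
\begin{proof}
Subdivide $(a,b]$ into half-open arcs on whose interiors $f(y,-)$ is constant. This gives
$$(\kappa\circ f)(y,a,b)\;=\;\int_{(a,b]}f(y,s)\,ds\;=\;\sum_{s\in(a,b]}\bigl(f(y,s)-f(y,s^-)\bigr),$$
where almost all terms are zero. Every term can be isolated by choosing a short arc. So these sums all vanish if and only if every term does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCircle}]
Choose an epimorphism $\cC(Y)\tto A$. Then $A\otimes A$ is a quotient of $\cC(Y\times Y)$. Constants and products of left continuous functions are left continuous, so $A$ is a subalgebra by Lemma~\ref{LemLeft}. The same lemma shows $\iota\in A(P)$. As $A\in\bT$, it is artinian.

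Let $I\subset A$ be a non-zero ideal and take a non-zero section $f\in I(Y)$. By left continuity, there are $y_0\in Y$ and $(a_0,b_0)\in P$ such that $f(y_0,-)$ is a non-zero constant on $(a_0,b_0]$. We may assume that this constant is $1$. Let $Z\subset Y\times P$ be the orbit of $(y_0,a_0,b_0)$. The product of $f$ and $\iota$ lies in $I(Y\times P)$, and its restriction to $Z$ is the section
$$g\in I(Z),\qquad g(y,a,b,s)=1_{(a,b]}(s).$$
Let $Z'\subset Z\times Z$ consist of the pairs of the form $((y,a,b),(y',b,a))$. It is non-empty, since $G$ is transitive on $P$. The two pullbacks of $g$ to $Z'$ add up to the constant function $1$. In other words, $\eta\circ u$ factors through $I$, where $u:\cC(Z')\to\unit$ is the constant function $1$ on $Z'$. As $u\neq0$, it is an epimorphism in $\bT$. Hence $\eta$ factors through $I$ and $I=A$. So $A$ is simple.

Suppose that $A$ is absolutely flat. By Theorem~\ref{ThmCS}(i), the non-zero $A$-module $E$ is then rigid in $\Mod_A$, so it has a non-zero evaluation morphism. Since $\ba$ generates $\Ind\bT$, we obtain a non-zero $A$-linear morphism $\phi:\cC(Y)\otimes E\to A$ for some $Y$. We view $\phi$ as a section of $A$ over $Y\times\mS$, so as a function $\phi(y,s,x)$ which is left continuous in $x$. Linearity with respect to the section $\iota$ reads
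$$1_{(a,b]}(s)\,\phi(y,s,x)\;=\;1_{(a,b]}(x)\,\phi(y,s,x),\qquad\mbox{for all $(a,b)\in P$.}$$
For $x\neq s$, the choice $(a,b)=(x,s)$ gives $\phi(y,s,x)=0$. A left continuous function supported at one point is zero. Thus $\phi=0$, a contradiction.
\end{proof}

\section{A simple Frobenius algebra without points}\label{SecFrob}

In this section $k$ has characteristic zero.

\subsection{The result}

\begin{theorem}\label{ThmFrob}
There exist a pretannakian category $\bT$ over $k$ and a commutative algebra $A\in\bT$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $A$ is a simple algebra and has length two in $\bT$. It is Frobenius: for some $\varepsilon:A\to\unit$, the pairing $\varepsilon\circ m$ is non-degenerate.
\item For no tensor functor $F:\bT\to\bT'$ is there an algebra morphism $F(A)\to\unit$.
\item There is no faithful monoidal functor from $\ba_A$ to a tensor category.
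\item $A$ is not absolutely flat.
\end{enumerate}
\end{theorem}

The target categories in (ii) and (iii) need not be pretannakian. We construct $\bT$ from a category of diagrams and prove the theorem in \ref{SecAlg}.

\subsection{Diagrams}

\subsubsection{} A {\bf word} $w$ is a finite set of {\bf legs}, each of which carries a finite, possibly empty, set of {\bf ends}. Its size $|w|$ is the number of legs plus the total number of ends. We write $[n]$ for the word with one leg and ends $1,\dots,n$.

The automorphism group $G_w$ of a word is a product of wreath products $S_n\wr S_l$. Its irreducible representations over $k$ are therefore absolutely irreducible and self-dual.

A {\bf diagram} on $w$ consists of
\begin{enumerate}[label=(\alph*)]
\item a partition of the set of legs into non-empty {\bf blocks}, and
\item a partition of the set of all ends into pairs, called {\bf strands}, such that the two ends of each strand lie on {\em distinct legs of the same block}.
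\end{enumerate}
For words $v$ and $w$, let $\bp(v,w)$ be the vector space with basis the diagrams on $v\sqcup w$.

\subsubsection{Composition} Take diagrams $d\in\bp(w_1,w_2)$ and $e\in\bp(w_2,w_3)$. Let $\Gamma$ be the graph whose vertices are the blocks of $d$ and of $e$, with one edge for each leg of $w_2$, joining the two blocks which contain it. If $\Gamma$ has a cycle, for instance a pair of parallel edges, we set $e\circ d=0$.

If $\Gamma$ is a forest, then $e\circ d$ is the following diagram. Each component of $\Gamma$ contributes the block of all legs of $w_1\sqcup w_3$ which occur in it, and components without such legs are discarded. Strands are concatenated along the ends of $w_2$.

By (b), a sequence of concatenated strands traces a walk in $\Gamma$ without backtracking. In a forest, such a walk never returns to a vertex. Hence no closed strands arise, and $e\circ d$ satisfies (b).

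Composition is associative. Indeed, for three composable diagrams, form the graph on all their blocks whose edges are the legs of both middle words. Both triple composites vanish if this graph has a cycle. Otherwise both are read off from its components in the way just described.

\subsubsection{} An isomorphism of words $v\to w$ gives a diagram, in which every block consists of a leg and its image, and every strand of an end and its image. These diagrams provide identities and symmetries, so that $\bp$ is a monoidal category for $\sqcup$. Its unit is the empty word and $\End(\unit)=k$.

The identity diagram of $w$ can also be read as a morphism $w\sqcup w\to\unit$ or $\unit\to w\sqcup w$, and these satisfy the zigzag identities. So $\bp$ is rigid, with $w^\vee=w$. The dual of a diagram is obtained by interchanging source and target.

\begin{remark}
The words without ends span the category of two-dimensional cobordisms in which the sphere is $1$ and the handle is $0$; compare \cite{KOK}. Decorating blocks with morphisms of another category follows Mori's wreath products \cite{Mo}. Our decorations are modelled on the limit of the Brauer category in which the zigzag vanishes but the circle does not. A planar category of that kind is studied in \cite{AS}.
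\end{remark}

\subsubsection{} A diagram $v\to w$ is {\bf upward} if each block has at most one leg in $v$ and at least one in $w$. Composites of upward diagrams are again upward diagrams, so they span a monoidal subcategory $\bu\subset\bp$. For an upward diagram $v\to w$, the word $w$ has at least as many legs and at least as many ends as $v$. If the numbers of legs agree, then by (b) the diagram is an isomorphism of words. Hence either $|v|<|w|$ or the diagram is an isomorphism, and $\bu(v,v)=kG_v$.

A diagram on $v_1\sqcup\dots\sqcup v_r$ is {\bf reduced} if each block has at least two legs, and at most one leg in each $v_i$. Let $\Red(v_1,\dots,v_r)\subset\bp(\unit,v_1\sqcup\dots\sqcup v_r)$ be the span of the reduced diagrams. For $r=2$, they correspond to the isomorphisms $v_1\to v_2$.

\begin{lemma}\label{LemFac}
For words $w_1,\dots,w_r$, composition induces an isomorphism
$$\bigoplus_{v_1,\dots,v_r}\Bigl(\bigotimes_{i=1}^r\bu(v_i,w_i)\Bigr)\otimes_{G_{v_1}\times\dots\times G_{v_r}}\Red(v_1,\dots,v_r)\;\xrightarrow{\sim}\;\bp(\unit,w_1\sqcup\dots\sqcup w_r),$$
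where each $v_i$ runs over the isomorphism classes of words. It is natural in each $w_i\in\bu$.
\end{lemma}
\begin{proof}
Let $d$ be a diagram on $w_1\sqcup\dots\sqcup w_r$. Call a block mixed if it meets at least two of the $w_i$. Let $v_i$ have one leg for each mixed block $B$ which meets $w_i$. The ends of this leg are the strands of $B$ which have exactly one end in $w_i$.

We define an upward diagram $f_i:v_i\to w_i$. Its blocks are the blocks of $d$ contained in $w_i$ and, for each mixed $B$ meeting $w_i$, the set $B\cap w_i$ together with the leg $B$ of $v_i$. It keeps the strands of $d$ inside $w_i$, and joins each end of $v_i$ to the corresponding end of $w_i$. We also define a reduced diagram $d_0$ on $v_1\sqcup\dots\sqcup v_r$, by grouping the legs which come from the same block of $d$ and pairing the ends which come from the same strand. Then $d=(f_1\otimes\dots\otimes f_r)\circ d_0$.

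Conversely, start from upward diagrams $f_i$ and a reduced diagram $d_0$. In the graph $\Gamma$ of their composite, each block of an $f_i$ has valency at most one. So $\Gamma$ is a union of stars and the composite is a diagram. Its mixed blocks correspond to the blocks of $d_0$, and the construction above returns $(f_1,\dots,f_r,d_0)$ up to isomorphisms of the $v_i$. The map thus induces a bijection between the natural bases of the two sides. Naturality follows from associativity.
\end{proof}

\subsection{The tensor category}

\subsubsection{} Let $\Lambda$ be the set of isomorphism classes of pairs $\lambda=(v,\pi)$, where $v$ is a word and $\pi$ a simple right $kG_v$-module. Set $|\lambda|=|v|$. Each size occurs finitely often, so we can fix a total order on $\Lambda$, isomorphic to $\mN$, in which $|\nu|<|\lambda|$ implies $\nu<\lambda$.

Let $T_\lambda$ be the summand of $v$ cut out by an idempotent $e\in kG_v$ with $e\,kG_v\simeq\pi$. We consider it in the additive Karoubi envelope of $\bu$ or of $\bp$. In the latter we have $T_\lambda^\vee\simeq T_\lambda$, as $\pi$ is self-dual. Every word and every product $T_\lambda\otimes T_\nu$ is a direct sum of objects of this form.

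Let $\bK$ be the homotopy category of bounded complexes of finite direct sums of the $T_\lambda$, with morphisms from $\bp$. It is a rigid monoidal triangulated category which contains $\bp$ as a full subcategory. For $M,N\in\bK$, the space $\Hom^\bullet(M,N)=\bigoplus_n\bK(M,N[n])$ is finite dimensional.

\subsubsection{}\label{DefNabla} The representable presheaves on $\bu$ have finite length. The simple presheaves are the $S_\lambda$, where $S_{(v,\pi)}$ takes the value $\pi$ on $v$ and vanishes on words not isomorphic to $v$. The kernel of $\bu(-,T_\lambda)\tto S_\lambda$ is supported on words of size less than $|\lambda|$. By induction on the size, there is a bounded complex
$$\nabla_\lambda\;=\;(\cdots\to\nabla_\lambda^{-2}\to\nabla_\lambda^{-1}\to T_\lambda),$$
with upward differentials and $T_\lambda$ in degree zero, such that $\bu(-,\nabla_\lambda)$ is a resolution of $S_\lambda$. Its terms in negative degrees are finite sums of objects $T_\nu$ with $|\nu|<|\lambda|$.

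We regard $\nabla_\lambda$ as an object of $\bK$ and set $\Delta_\lambda=\nabla_\lambda^\vee$. A short exact sequence of presheaves gives a distinguished triangle of projective resolutions. So a composition series of $\bu(-,w)$ exhibits the word $w$ as an iterated extension in $\bK$ of objects $\nabla_\lambda$.

\begin{lemma}\label{LemOrth}
Take $\lambda,\nu,\xi\in\Lambda$.
\begin{enumerate}[label=(\roman*)]
\item $\bK(\Delta_\lambda,\nabla_\nu[n])$ is one-dimensional if $\lambda=\nu$ and $n=0$, and zero otherwise.
\item $\bK(\Delta_\lambda,\nabla_\nu\otimes\nabla_\xi[n])=0$ for $n\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\lambda_i=(v_i,\pi_i)\in\Lambda$, for $1\le i\le r$. The differentials of the $\nabla_{\lambda_i}$ are upward, so Lemma~\ref{LemFac} describes the complex $\bp(\unit,\nabla_{\lambda_1}\otimes\dots\otimes\nabla_{\lambda_r})$ in terms of the complexes $\bu(-,\nabla_{\lambda_i})$. Tensor products over $k$ and over finite groups are exact in characteristic zero. The cohomology of this complex is therefore concentrated in degree zero, where it equals
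$$(\pi_1\otimes\dots\otimes\pi_r)\otimes_{G_{v_1}\times\dots\times G_{v_r}}\Red(v_1,\dots,v_r).$$
By duality, the case $r=3$ gives (ii). For $r=2$, the displayed space vanishes unless $v_1\simeq v_2$. If $v_1=v_2$, it is the space of coinvariants in $\pi_1\otimes\pi_2$. This gives (i), because the $\pi_i$ are absolutely irreducible and self-dual.
\end{proof}

\subsubsection{}\label{Exc} Let $\bK_{<\lambda}$ be the triangulated subcategory generated by the $T_\nu$ with $\nu<\lambda$. By \ref{DefNabla}, it is also generated by the $\nabla_\nu$, or by the $\Delta_\nu$, with $\nu<\lambda$. It contains the cone of $\Delta_\lambda\to T_\lambda\to\nabla_\lambda$. Lemma~\ref{LemOrth}(i) now gives
$$\Hom^\bullet(\bK_{<\lambda},\nabla_\lambda)=0=\Hom^\bullet(\Delta_\lambda,\bK_{<\lambda})\qquad\mbox{and}\qquad\Hom^\bullet(\nabla_\lambda,\nabla_\lambda)=k.$$
So $(\nabla_\lambda)$ is an exceptional collection, indexed by $\mN$, which generates $\bK$ and has dual collection $(\Delta_\lambda)$. By \cite[\S 2.1]{Be}, such collections determine a bounded t-structure on $\bK$ with the following properties.
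\begin{enumerate}
\item[(t1)] $\bK^{\ge0}$ is the closure under extensions of the objects $\nabla_\lambda[-n]$, and $\bK^{\le0}$ that of the objects $\Delta_\lambda[n]$, for $n\ge0$.
\item[(t2)] $M\in\bK^{\ge0}$ if and only if $\bK(\Delta_\lambda,M[n])=0$ for all $\lambda$ and all $n<0$.
\item[(t3)] All objects of the heart have finite length. The images $L_\lambda$ of $H^0(\Delta_\lambda)\to H^0(\nabla_\lambda)$ are simple and pairwise non-isomorphic.
\end{enumerate}
We define $\bT$ to be the heart.

\begin{prop}\label{PropHeart}
The category $\bT$ is pretannakian and contains $\bp$ as a full monoidal subcategory.
\end{prop}
\begin{proof}
By (t1), duality interchanges $\bK^{\ge0}$ and $\bK^{\le0}$. By Lemma~\ref{LemOrth}(ii) and (t2), we have $\nabla_\nu\otimes\nabla_\xi\in\bK^{\ge0}$. Hence $\bK^{\ge0}$ is closed under tensor products by (t1), and so is $\bK^{\le0}$ by duality. Thus $\bT$ is closed under tensor products and duals.

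Every word lies in $\bK^{\ge0}$ by \ref{DefNabla} and is self-dual, so it lies in $\bT$. This includes the unit, for which $\End(\unit)=k$. Finally, $\bT$ is abelian and its objects have finite length by (t3).
\end{proof}

\subsection{The algebra}\label{SecAlg}

\subsubsection{} Set $A=[0]$ and $M=[1]$. The diagrams with a single block give morphisms
$$m:A\otimes A\to A,\qquad\eta:\unit\to A,\qquad\varepsilon:A\to\unit.$$
The composition rule shows that $(A,m,\eta)$ is a commutative algebra, that $\varepsilon\circ m$ is the evaluation of the self-dual object $A$, and that $\varepsilon\circ\eta=1$.

We need two more diagrams with a single block,
$$b:M\otimes M\to A\qquad\mbox{and}\qquad q:M\otimes M\to[2].$$
The only strand of $b$ joins the two ends of $M\otimes M$, so $b$ is symmetric. The strands of $q$ join the end of the $i$-th factor to the end $i$ of $[2]$.

\begin{lemma}\label{LemKey}
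\begin{enumerate}[label=(\roman*)]
\item We have $A=\unit\oplus X$, where $X=\ker\varepsilon$ is simple and not isomorphic to $\unit$.
\item The kernel $j:U\hookrightarrow M\otimes M$ of $q$ in $\bT$ satisfies
$$b\circ j\neq0\qquad\mbox{and}\qquad m\circ(b\otimes b)\circ(M\otimes j\otimes M)=0.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The unit is the simple object $L_\lambda$ attached to the empty word. The only non-invertible upward diagram with target $[0]$ is $\eta$. For $\lambda=([0],k)$ we can thus take $\nabla_\lambda$ to be the cone of $\eta$. Since $\varepsilon\circ\eta=1$, we find $\nabla_\lambda\simeq X\simeq\Delta_\lambda$. As $\End(\nabla_\lambda)=k$, it follows that $X\simeq L_\lambda$, and (t3) gives (i).

Every upward diagram with target $[2]$ is invertible, because a strand cannot join two ends of one leg. So $T_\lambda\simeq\nabla_\lambda\simeq\Delta_\lambda\simeq L_\lambda$ for both $\lambda=([2],\pi)$. By (t3), the objects $[2]$ and $A$ have no composition factor in common. If $b\circ j$ were zero, the non-zero morphism $b$ would factor through the subobject $\im q$ of $[2]$. This is impossible, so $b\circ j\neq0$.

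The morphism $m\circ(b\otimes b):M^{\otimes4}\to A$ is the diagram with one block whose strands join the first end to the second and the third to the fourth. Let $c:M\otimes[2]\otimes M\to A$ be the diagram with one block whose strands join the end of the left factor $M$ to $1$, and that of the right factor $M$ to $2$. Then $m\circ(b\otimes b)=c\circ(M\otimes q\otimes M)$, and $q\circ j=0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFrob}]
We have already seen that $A$ is Frobenius of length two. By Lemma~\ref{LemKey}(i), its only proper non-zero subobjects are $\unit$ and $X$. The first generates $A$ as an ideal. The second is not an ideal, since an ideal in $\ker\varepsilon$ lies in the radical of $\varepsilon\circ m$. This proves (i).

For (ii), suppose that $F:\bT\to\bT'$ is a tensor functor and $\chi:F(A)\to\unit$ an algebra morphism. Set $N=F(M)$ and consider the symmetric pairing $\beta=\chi\circ F(b)$ on $N$, with adjoint $l:N\to N^\vee$. Since $\chi$ is multiplicative, Lemma~\ref{LemKey}(ii) gives
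$$(\beta\otimes\beta)\circ(N\otimes F(j)\otimes N)=0.$$
By adjunction this means $(l\otimes l)\circ F(j)=0$. Lemma~\ref{LemObs}(i) then shows that $\chi\circ F(b\circ j)=0$. Consequently $\chi\circ F(p)=0$, for
$$p:=m\circ(A\otimes(b\circ j)):\;A\otimes U\to A.$$
The image of $p$ is a non-zero ideal, so $p$ is an epimorphism by (i). Then $F(p)$ is an epimorphism too, and $\chi=0$. This contradicts $\chi\circ F(\eta)=1$.

For (iii), let $H:\ba_A\to\bT'$ be a faithful monoidal functor to a tensor category. The monoidal functor $F=H(A\otimes-):\bT\to\bT'$ is faithful, hence a tensor functor by Theorem~\ref{ThmPres}(ii). In $\ba_A$, multiplication is an algebra morphism from the free module $A\otimes A$ to the unit $A$. Applying $H$ to it contradicts (ii).

Finally, suppose that $A$ is absolutely flat. By Theorem~\ref{ThmCS}(i), the abelian category of $A$-modules in $\bT$ is then rigid, and $\End_A(A)=\bp(\unit,A)=k$. So it is a tensor category which contains $\ba_A$, contrary to (iii).
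\end{proof}

\section{Moderate growth}\label{SecMod}

In this section $k$ is algebraically closed of characteristic zero and $\bT$ is an arbitrary pretannakian category over $k$.

\subsection{The characterisation}

\begin{theorem}\label{ThmMod}
The following conditions on $\bT$ are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\bT$ has moderate growth.
\item Every simple commutative ind-algebra in $\bT$ is artinian and absolutely flat.
\item Every finitely generated simple commutative ind-algebra in $\bT$ is absolutely flat.
\item Every finitely generated simple commutative ind-algebra in $\bT$ is artinian.
\end{enumerate}
\end{theorem}

The implication from (a) to (b) is Theorem~\ref{ThmCS}(ii). We obtain the converse statements by showing that, without moderate growth, traces over simple algebras can be prescribed freely. A {\bf trace} on a $k$-algebra $B$ is a linear map $\tau:B\to k$ with $\tau(xy)=\tau(yx)$.

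\begin{prop}\label{PropReal}
Assume that no Schur functor annihilates $X\in\bT$. Let $B$ be a non-zero finitely generated $k$-algebra with a trace $\tau$ such that $\tau(1)=\dim X$. Then there are a finitely generated simple commutative ind-algebra $A$ in $\bT$ and an algebra morphism
$$\rho:B\to\End_A(A\otimes X),\qquad\mbox{with $\tr\rho(x)=\tau(x)$ for all $x\in B$.}$$
\end{prop}

\subsection{Prescribing traces}

\subsubsection{}\label{Deligne} Set $t=\dim X$. Let $\bd$ be the additive Karoubi envelope of the oriented Brauer category with loop value $t$. This is the universal Karoubian rigid monoidal category on an object $V$ of dimension $t$, see \cite[\S 10]{De2}. It presents a pretannakian category $\bV$. For $t\notin\mathbb{Z}$ we have $\bV=\bd$ by \cite[\S 10]{De2}, and for $t\in\mathbb{Z}$ the category $\bV$ is the abelian envelope of \cite{EHS} and \cite[Theorem~4.2.1]{Co1}.

By duality, each non-zero morphism space between tensor products of $V$ and $V^\vee$ is identified with some $\End(V^{\otimes n})=kS_n$. If no Schur functor annihilates $X$, all maps $kS_n\to\End(X^{\otimes n})$ are injective. The monoidal functor $\bd\to\bT$ with $V\mapsto X$ is then faithful. By Theorem~\ref{ThmPres}(ii), it extends to a tensor functor $\Phi:\bV\to\bT$.

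\subsubsection{}\label{Beads} We also use the standard labelled version $\bd_B$ of $\bd$; see \cite{Me} for a general framework for such categories. Here every strand of an oriented Brauer diagram carries a label in $B$, and diagrams are multilinear in their labels. In a composite, labels are multiplied along strands, and a closed loop with label $x$ is replaced by the scalar $\tau(x)$.

Labelling all strands by $1$ gives a monoidal functor $H:\bd\to\bd_B$. It is faithful because $B\neq0$. The algebra $B$ acts on $H(V)$, and $x\in B$ has trace $\tau(x)$ in this action.

\begin{proof}[Proof of Proposition~\ref{PropReal}]
Write $B=k\langle x_1,\dots,x_n\rangle/J$ and consider the ind-algebra
$$S=\Sym\bigl((V^\vee\otimes V)^{\oplus n}\bigr)$$
in $\bV$. It is the universal commutative algebra with $n$ endomorphisms of the module $S\otimes V$. Evaluating $f\in k\langle x_1,\dots,x_n\rangle$ on these gives an endomorphism of $S\otimes V$. Let $c_f:V^\vee\otimes V\to S$ be its adjoint and $t_f:\unit\to S$ its trace. Let $\phi:P\to S$ be the morphism out of a coproduct whose components are
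$$c_f,\;\mbox{ for $f\in J$},\qquad\mbox{and}\qquad t_f-\tau(f)\eta,\;\mbox{ for all $f$}.$$
The cokernel $R$ of $p:=m\circ(S\otimes\phi):S\otimes P\to S$ is a finitely generated commutative ind-algebra, and $B$ acts on $R\otimes V$ with trace $\tau$.

We claim that $R\neq0$. Otherwise $p$ is an epimorphism. By Lemma~\ref{LemLift}, there are then a non-zero $u:U\to\unit$ in $\bd$ and a morphism $\psi:U\to S\otimes P$ with
\begin{equation}\label{EqLift}\eta\circ u\;=\;p\circ\psi.\end{equation}
In characteristic zero, symmetric powers are summands of tensor powers. So $S$ and $P$ are coproducts of objects of $\bd$. Since $\bd$ is a full subcategory of compact objects in $\Ind\bV$, morphisms between such coproducts are the formal morphisms of \cite[\S 2.1]{Co2}: matrices over $\bd$ with finitely many non-zero entries for each summand of the source. We can therefore apply $H$ entry by entry to the algebra $S$ and to \eqref{EqLift}.

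The endomorphisms $x_1,\dots,x_n$ of $H(V)$ define a formal algebra morphism $\chi:H(S)\to\unit$. By \ref{Beads} we have $\chi\circ H(\phi)=0$, and hence $\chi\circ H(p)=0$. It follows that
$$H(u)\;=\;\chi\circ H(\eta)\circ H(u)\;=\;\chi\circ H(p)\circ H(\psi)\;=\;0.$$
This contradicts the faithfulness of $H$ and proves the claim.

So $\unit\to R$ is a monomorphism. The extension of $\Phi$ to ind-completions is exact, and therefore $\Phi(R)$ is a non-zero finitely generated commutative ind-algebra in $\bT$. Any simple quotient $A$ of $\Phi(R)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMod}]
We know that (a) implies (b), and (b) implies (c) and (d). Assume that (a) fails. By \cite[Proposition~0.5]{De1}, some $X\in\bT$ is not annihilated by any Schur functor. Take $B=k[x,y]/(y^2)$, on which every linear form is a trace. Choose $\tau$ with $\tau(1)=\dim X$, $\tau(y)=1$ and, for $n>0$,
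$$\tau(x^n)=\begin{cases}1&\mbox{if $n$ is a square,}\\0&\mbox{otherwise.}\end{cases}$$
Let $A$ and $\rho$ be given by Proposition~\ref{PropReal}.

The endomorphism $\rho(y)$ has square zero and trace $1$. By Lemma~\ref{LemObs}(ii), the tensor product of $\Mod_A$ is not exact. So (c) fails.

As $A$ is a simple object of $\Mod_A$, the commutative ring $K=\End_A(A)$ is a field, and $\dim_K\Hom_A(A,N)$ is at most the length of the module $N$. Suppose that $A$ is artinian. Then
$$\End_A(A\otimes X)\;\simeq\;\Hom_A(A,A\otimes X\otimes X^\vee)$$
is finite dimensional over $K$, so $\rho(x)$ satisfies a monic polynomial over $K$, say of degree $d$. Multiplying by powers of $\rho(x)$ and taking traces expresses each $\tau(x^{n+d})$ as a $K$-linear combination of the $d$ preceding values. The sequence $\tau(x^n)$ contains $d$ consecutive zeros, so it is eventually zero. This contradicts the choice of $\tau$. So (d) fails as well.
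\end{proof}

\begin{thebibliography}{HSS2}

\bibitem[AS]{AS} M.~Alqady, M.~Stroi\'nski: A coboundary Temperley--Lieb category for $\mathfrak{sl}_2$-crystals. Preprint, 2025.

\bibitem[Be]{Be} R.~Bezrukavnikov: Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves. Invent. Math. 166 (2006), 327--357.

\bibitem[Co1]{Co1} K.~Coulembier: Monoidal abelian envelopes. Compos. Math. 157 (2021), 1584--1609.

\bibitem[Co2]{Co2} K.~Coulembier: Additive Grothendieck pretopologies and presentations of tensor categories. Appl. Categ. Structures 31 (2023).

\bibitem[CS]{CS} K.~Coulembier, A.~Sherman: Absolutely flat algebras in tensor categories. arXiv:2608.13137.

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman: Simple algebras and exact module categories. arXiv:2501.06629.

\bibitem[De1]{De1} P.~Deligne: Cat\'egories tensorielles. Mosc. Math. J. 2 (2002), 227--248.

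\bibitem[De2]{De2} P.~Deligne: La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. In Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 209--273.

\bibitem[EHS]{EHS} I.~Entova-Aizenbud, V.~Hinich, V.~Serganova: Deligne categories and the limit of categories $Rep(GL(m|n))$. Int. Math. Res. Not. IMRN 2020, no. 15, 4602--4666.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik: On the Frobenius functor for symmetric tensor categories in positive characteristic. J. Reine Angew. Math. 773 (2021), 165--198.

\bibitem[FG]{FG} J.~Flake, J.~Gruber: Monoidal Ringel duality and monoidal highest weight envelopes. arXiv:2512.19558.

\bibitem[HS]{HS} N.~Harman, A.~Snowden: Oligomorphic groups and tensor categories. arXiv:2204.04526.

\bibitem[HSS1]{HSS1} N.~Harman, A.~Snowden, N.~Snyder: The Delannoy category. Duke Math. J. 173 (2024).

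\bibitem[HSS2]{HSS2} N.~Harman, A.~Snowden, N.~Snyder: The circular Delannoy category. arXiv:2303.10814.

\bibitem[KOK]{KOK} M.~Khovanov, V.~Ostrik, Y.~Kononov: Two-dimensional topological theories, rational functions and their tensor envelopes. Selecta Math. (N.S.) 28 (2022).

\bibitem[Me]{Me} E.~Meir: Interpolations of monoidal categories and algebraic structures by invariant theory. Selecta Math. (N.S.) 29 (2023).

\bibitem[Mo]{Mo} M.~Mori: On representation categories of wreath products in non-integral rank. Adv. Math. 231 (2012), 1--42.

\bibitem[SS]{SS} S.~Sam, A.~Snowden: The representation theory of Brauer categories I: triangular categories. Appl. Categ. Structures 30 (2022).

\bibitem[Sk]{Sk} S.~Skryabin: Failure of flatness over finite-dimensional Hopf subalgebras. Preprint, 2025.

\end{thebibliography}
\end{document}
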